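\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\md{\operatorname{mod}}
\def\im{\operatorname{Im}}
\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{corollary}{\hspace*{\parindent}Corollary}
\title{Three-value interpolation theorem for meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find a necessary and sufficient condition for three divisors in a disk or in the plane to be the divisors of zeros, $1$-points and poles of a meromorphic function. This answers a question of Nevanlinna and a question of Bergweiler and Eremenko. For finite divisors the condition is the positivity of one of finitely many explicit Fredholm determinants. We deduce a description of all solutions and a criterion for the simultaneous stabilization of three linear systems in general position.
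\end{abstract}

\section{Introduction}

The zeros and poles of a meromorphic function can be prescribed at will, but this freedom is lost once a third value is involved. Nevanlinna asked for necessary and sufficient conditions on the zeros, poles and $1$-points of a function meromorphic in the plane (see \cite{Eremenko}, and \cite{RY,Winkler} for necessary conditions). For finite divisors in the unit disk the same question is Problem~1 of Bergweiler and Eremenko \cite{BE}. Its version for real rational functions is, for generic data, the problem of stabilizing three linear systems by one controller \cite{Blondel,Eremenko}. Goldberg \cite{Goldberg} showed that the points cannot all be close to the origin when the three degrees are distinct. Bergweiler and Eremenko sharpened this restriction and settled the case of two points. With three points one meets Blondel's Belgian chocolate problem, which concerns a simple zero at $0$ and simple $1$-points at $\pm it$. After a long series of estimates (see \cite{BE,CB}), the threshold for this one-parameter family was recently determined by Ji, Wang and Yu \cite{JWY}. We know of no earlier criterion for general divisors. Theorem~\ref{th:main} below gives one, for any number of points and any multiplicities.

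One step of the proof, Lemma~\ref{lm:ring}, resembles the idea behind Dubinin's four-point theorem \cite{Dubinin}: carry the ring complementary to a system of segments onto the Riemann surface of the function, where its modulus is limited by the way the sheets are joined. Here the joining of the sheets is the unknown. It is encoded by integer vectors, and the moduli of the rings bound their determinants. For the modular covering this estimate goes back to Jenkins \cite{Jenkins} and to \cite{BE}. The new step is to decide exactly which of the remaining gluings occur. We reduce this to a linear Riemann--Hilbert problem, symmetric in a circle of growing radius. The passage from such a problem to an integral equation is standard (cf.\ \cite{IIKS}), and symmetric problems with unipotent monodromy were used for a different purpose by Dub\'edat \cite{Dubedat}. Lemma~\ref{lm:two} and Corollary~\ref{cr:all} are modelled on Weyl's disks and on Nevanlinna's description of bounded interpolating functions.

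Let us recall the properties of the modular function $\lambda$ that will be needed. Matrices act on $\overline{\C}$ as linear fractional maps, $\HH$ is the upper half-plane, and $\overline{\HH}$ is its closure in $\overline{\C}$. The map $\lambda:\HH\to\C\setminus\{0,1\}$ is a universal covering, and its group $\Gamma$ is given by the matrices in $SL_2(\Z)$ congruent to the identity $I$ modulo $2$. We have $\lambda(-\bar w)=\overline{\lambda(w)}$ and $\lambda(w)=16e^{\pi iw}+\cdots$, a power series in $e^{\pi iw}$. An element of $SL_2(\Z)$ changes $\lambda$ by a linear fractional map permuting $0,1,\infty$. A vector $(a,b)$ with coprime integer entries represents the cusp $a/b$. It has \emph{type} $0$, $1$ or $\infty$ according as it is congruent to $(1,0)$, $(0,1)$ or $(1,1)$ modulo $2$. The type is the value of $\lambda$ at the cusp, and $\Gamma$ is transitive on the cusps of each type. The components of $\lambda^{-1}(\R)$ are the geodesics joining cusps $a/b$ and $a'/b'$ with $ab'-a'b=\pm1$.

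The criterion is proved in Section~2. Section~3 describes all solutions and treats rational functions and stabilization. It ends with a case of arbitrary degree in which the criterion becomes a weighted Hilbert inequality.

\section{The main result}

Write $U_r=\{z:|z|<r\}$, and $[x,y]=x_1y_2-x_2y_1$ for $x,y\in\C^2$. Let $0<R\le\infty$, and let $D_0,D_1,D_\infty$ be non-negative locally finite divisors in $U_R$ with disjoint supports. We call the triple \emph{realizable} if these are the divisors of zeros, $1$-points and poles of a meromorphic function in $U_R$. We call it \emph{trivial} if two of the divisors vanish and the third is the divisor of a bounded holomorphic function. A trivial triple is realized by a small multiple of that function, followed by a permutation of $0,1,\infty$. From now on the triple is assumed to be nontrivial.

Let $p_1,p_2,\ldots$ be the points of the three supports and $m_1,m_2,\ldots$ their multiplicities. After an automorphism of $U_R$ we may assume that the $p_j$ are nonzero and have distinct arguments: it suffices to move the origin off countably many hyperbolic or Euclidean lines. Put $\ell_j=\{tp_j:t\ge1\}$. For $j\ne k$ let $G_{jk}$ be the ring obtained from $U_R$ by deleting the segments from $0$ to $p_j$ and to $p_k$, and all the rays $\ell_n$ with $n\ne j,k$. The modulus is normalized so that $\md\{1<|z|<\rho\}=(2\pi)^{-1}\log\rho$.

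A \emph{marking} $v$ assigns to each $p_j$ a vector $v_j=(a_j,b_j)$ with coprime integer entries, whose type is the value prescribed at $p_j$. We require that the $v_j$ are not all parallel. This is automatic if two of the divisors are nonzero.

For $|p_j|<r$ let $J_j(r)$ be the segment oriented from $p_j$ to $q_j=r^2/\bar p_j$, and let $J(r)$ be the union of these disjoint segments. For $z\in J_j(r)$ and $t\in J_k(r)$ put
$$
K(z,t)=\frac{m_k[v_j,v_k]}{\pi i\,(z-t)}\quad(j\ne k),\qquad K(z,t)=0\quad(j=k).
$$
This kernel is continuous. Its Fredholm determinant is
$$
\Delta_v(r)=1+\sum_{n=1}^\infty\frac{(-1)^n}{n!}\int_{J(r)^n}\det\big(K(t_\mu,t_\nu)\big)_{\mu,\nu=1}^n\,dt_1\cdots dt_n .
$$

\begin{theorem}\label{th:main}
A nontrivial triple of divisors in $U_R$, $0<R\le\infty$, is realizable if and only if it has a marking $v$ such that
\begin{equation}\label{eq:ring}
\sqrt{m_jm_k}\,\big|[v_j,v_k]\big|\le B_{jk}:=\cosh\frac{\pi}{4\md G_{jk}}\qquad(j\ne k)
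\end{equation}
and
\begin{equation}\label{eq:main}
\Delta_v(r)>0\qquad(0<r<R).
\end{equation}
\end{theorem}

The function $\Delta_v$ depends on $v$ only through the integers $[v_j,v_k]$. For finite divisors, therefore, (\ref{eq:ring}) leaves finitely many functions to be tested. Remark~1 shows how to list them.

The proof takes five lemmas. Define matrices $N_j$ and $T_j$ by
$$
N_jx=2m_j[v_j,x]\,v_j,\qquad T_j=I+N_j .
$$
Then $N_j^2=0$, and $T_j\in\Gamma$ has the single fixed point $a_j/b_j$. In local arguments at $p_j$ we apply an element of $SL_2(\Z)$ so that $v_j=(1,0)$. Then $T_jw=w+2m_j$.

Let $S_r=U_r\setminus\bigcup\ell_j$, a starlike domain. Subscripts $+$ and $-$ denote boundary values on the left and right edges of $\ell_j$, which is oriented outwards. A \emph{lift} in $U_r$ is a holomorphic map $\tau:S_r\to\HH$ that has continuous boundary values in $\HH$ on both edges of each cut $(\ell_j\setminus\{p_j\})\cap U_r$, with
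\begin{equation}\label{eq:jump}
\tau_-=T_j\tau_+ .
\end{equation}
A lift continues analytically, with values in $\HH$, along every path in $U_r$ avoiding the $p_j$. The open mapping theorem, applied also across the cuts, gives the following fact.

\smallskip
$(*)$ \emph{A meromorphic function on $S_r$ with the jumps \emph{(\ref{eq:jump})} and with values in $\overline{\HH}$ is either a lift or a constant in $\R\cup\{\infty\}$ fixed by all $T_j$ with $|p_j|<r$.}

\begin{lemma}\label{lm:lift}
The functions realizing the triple are exactly the functions $\lambda\circ\tau$, where $\tau$ is a lift in $U_R$ for some marking. If $v_j=(1,0)$, every lift defined near $p_j$ has the form
\begin{equation}\label{eq:local}
\tau(z)=\frac{m_j}{\pi i}\log(z-p_j)+h(z),\qquad h\text{ holomorphic at }p_j.
\end{equation}
\end{lemma}
\textbf{Proof.} Let $\tau$ be a lift and $v_j=(1,0)$. The function $\exp(\pi i\tau/m_j)$ is single-valued, bounded and zero-free in a punctured neighborhood of $p_j$, and its argument increases by $2\pi$ around $p_j$. So it has a simple zero there, which gives (\ref{eq:local}). The function $\lambda\circ\tau$ has no jumps, and by (\ref{eq:local}) it takes the prescribed value at $p_j$ with multiplicity $m_j$.

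Conversely, let $f$ realize the triple. Since $S_R$ is simply connected, $f=\lambda\circ\tau$ there. A small slit disk about $p_j$ is connected, so $\tau$ maps it into a neighborhood of a single cusp $a_j/b_j$ of the prescribed type. Since $f$ has multiplicity $m_j$ at $p_j$, relation (\ref{eq:jump}) holds near $p_j$, and then along the whole cut by continuation. If all the $v_j$ were parallel, two of the divisors would vanish. Taking $v_j=(1,0)$, the third would be the divisor of the bounded function $e^{\pi i\tau}$, and the triple would be trivial. $\square$

\begin{lemma}\label{lm:ring}
If a marking has a lift in $U_R$, then it satisfies \emph{(\ref{eq:ring})}.
\end{lemma}
\textbf{Proof.} Let $x$ be the left side of (\ref{eq:ring}). We may assume $x>1$. A curve closely surrounding the two deleted segments crosses $\ell_j$ and $\ell_k$ once each, in the same sense. Hence the monodromy of the lift around $G_{jk}$ is conjugate to $(T_jT_k)^{\pm1}$. Its trace is $2-4x^2$, so its translation length $d$ in $\HH$ satisfies $\cosh(d/4)=x$. The closed geodesic of $G_{jk}$ has hyperbolic length $\pi/\md G_{jk}$, and the Schwarz--Pick lemma gives $d\le\pi/\md G_{jk}$. If the modulus is infinite, apply this to subrings. $\square$

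\smallskip
We now fix a marking and write $\Delta=\Delta_v$. The radii $r,s$ below are less than $R$; if the divisors are finite and $R<\infty$, they may also equal $R$. For $|p_j|<r$ put
$$
L_{j,r}(z)=\frac1{2\pi i}\log\Big(\frac r{|p_j|}\,\frac{z-p_j}{z-q_j}\Big),\qquad E_{j,r}=I+L_{j,r}N_j,
$$
with the principal logarithm. For $|p_j|\ge r$ put $L_{j,r}=0$ and $E_{j,r}=I$. The function $L_{j,r}$ is holomorphic off $J_j(r)$, is real on $|z|=r$, and has $\im L_{j,r}\ge0$ in $U_r$. Also $\det E_{j,r}=1$, and $(E_{j,r})_-=T_j(E_{j,r})_+$ on $J_j(r)$.

An \emph{$r$-solution} is a holomorphic map $y:\overline{\C}\setminus J(r)\to\C^2$ such that each $E_{j,r}^{-1}y$ extends holomorphically to a neighborhood of $J_j(r)$. For two $r$-solutions the function $[y,\tilde y]$ is holomorphic on the sphere, hence constant. A \emph{fundamental matrix} is a matrix of determinant $1$ whose columns are $r$-solutions. By Liouville's theorem it is unique up to a constant right factor.

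\begin{lemma}\label{lm:fund}
The function $\Delta$ is real and continuous, and equals $1$ for small $r$. A fundamental matrix exists if and only if $\Delta(r)\ne0$. For these $r$ there are fundamental matrices $Y_r$, real on $|z|=r$ and equal to $I$ for small $r$, with the following property. The matrix $Y_r(z)$ is continuous in $(r,z)$ away from $J(r)$ and the $p_j$, and $Z_{j,r}=E_{j,r}^{-1}Y_r$ is continuous in $(r,z)$ near $J_j(r)$, or near $p_j$ if $|p_j|=r$.
\end{lemma}
\textbf{Proof.} Parametrize each segment by $[0,1]$, letting it degenerate to $p_j$ when $r\le|p_j|$. The resulting kernel is continuous in $r$, and so is $\Delta$. The cyclic products $\prod dt_\mu/(t_\mu-t_{\mu+1})$ are invariant under linear fractional maps, so the reflection $t\mapsto r^2/\bar t$ conjugates them. This reflection reverses each segment, which compensates for the conjugation of the factors $i$. Thus $\Delta$ is real.

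Let $y$ be an $r$-solution. Then $\varphi_j=[v_j,y]=[v_j,E_{j,r}^{-1}y]$ is holomorphic near $J_j(r)$, and
$$
E_{j,r}^{-1}y=y-2m_jL_{j,r}\varphi_jv_j .
$$
For any $\varphi_j$ holomorphic near $J_j(r)$, the difference
$$
L_{j,r}(z)\varphi_j(z)-\frac1{2\pi i}\int_{J_j(r)}\frac{\varphi_j(t)\,dt}{z-t}
$$
is also holomorphic there. Put $c=y(\infty)$, and let $\varphi=\varphi_j$ on $J_j(r)$. Liouville's theorem gives
\begin{equation}\label{eq:y}
y(z)=c+\sum_{|p_k|<r}\frac{m_kv_k}{\pi i}\int_{J_k(r)}\frac{\varphi(t)\,dt}{z-t},
\end{equation}
and therefore
\begin{equation}\label{eq:int}
\varphi(z)-\int_{J(r)}K(z,t)\varphi(t)\,dt=[v_j,c],\qquad z\in J_j(r).
\end{equation}
Conversely, let $\varphi$ be a continuous solution of (\ref{eq:int}) and define $y$ by (\ref{eq:y}). Then $[v_j,y]$ is a holomorphic extension of $\varphi$ near $J_j(r)$, and the same identities show that $y$ is an $r$-solution. So $r$-solutions correspond bijectively to pairs $(c,\varphi)$ satisfying (\ref{eq:int}).

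If $\Delta(r)=0$, the Fredholm alternative gives an $r$-solution $y^0\not\equiv0$ with $y^0(\infty)=0$. Then
\begin{equation}\label{eq:parallel}
[y^0,y]\equiv0\quad\text{for every $r$-solution }y,
\end{equation}
so there is no fundamental matrix. If $\Delta(r)\ne0$, equation (\ref{eq:int}) is uniquely solvable, and its solution depends continuously on $r$. This gives a fundamental matrix $X_r$ with $X_r(\infty)=I$. Fix $\omega$ with $|\omega|=1$ whose argument differs from those of all $p_j$, and put $Y_r=X_rX_r(r\omega)^{-1}$. The matrix $\overline{Y_r(r^2/\bar z)}$ is also fundamental and equals $I$ at $r\omega$, so it coincides with $Y_r$. Hence $Y_r$ is real on the circle. The continuity of $Y_r$ follows from (\ref{eq:y}). That of $Z_{j,r}$ follows from Cauchy's formula on a contour surrounding $J_j(r)$ or $p_j$. $\square$

\begin{lemma}\label{lm:cont}
Suppose that $\Delta(r)\ne0$ for $0<r\le s$.

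\emph{(a)} For every $w\in\HH$ the function $Y_s(z)w$ is a lift in $U_s$.

\emph{(b)} If $\tau$ is a lift in a disk larger than $U_s$, then $Y_s^{-1}\tau$ extends to a holomorphic map $U_s\to\HH$.
\end{lemma}
\textbf{Proof.} (a) The function $\tau_r=Y_rw$ has the jumps (\ref{eq:jump}). Its values on $|z|=r$ lie in $\HH$, because $Y_r\in SL_2(\R)$ there. Let $W$ be the set of $r\in(0,s]$ for which $\tau_r$ is a lift in $U_r$. It contains all small $r$. If $r$ is a limit of points of $W$, then $\tau_r$ maps $S_r$ into $\overline{\HH}$ and is not a constant in $\R\cup\{\infty\}$. So $W$ is closed, by $(*)$.

To see that $W$ is open, let $r\in W$ and let $\rho$ be close to $r$. Consider a point with $|p_j|\le r$ and take $v_j=(1,0)$. Near $p_j$ we have
$$
\tau_\rho=2m_jL_{j,\rho}+h_\rho,\qquad h_\rho=Z_{j,\rho}w,
$$
where $h_\rho(z)\in\overline{\C}$ is continuous in $(\rho,z)$. If $|p_j|<r$, then $h_r(p_j)\ne\infty$ by (\ref{eq:local}), while $\im L_{j,\rho}(z)\to+\infty$ as $z\to p_j$, uniformly in $\rho$. If $|p_j|=r$, then $h_r(p_j)=\tau_r(p_j)\in\HH$, while $\im L_{j,\rho}\ge0$ in $U_\rho$. In both cases $\tau_\rho(z)\in\HH$ for $z\in U_\rho$ in a fixed punctured neighborhood of $p_j$. On the rest of the closed disk, edges included, $\tau_r$ takes values in a compact subset of $\HH$, and continuity applies. Thus $\rho\in W$. It follows that $W=(0,s]$.

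(b) Put $g_r=Y_r^{-1}\tau$ for $r\le s$. Near $\ell_j$ it equals $Z_{j,r}^{-1}E_{j,r}^{-1}\tau$. By (\ref{eq:jump}) and (\ref{eq:local}), $g_r$ is meromorphic in $U_r$. We claim that it is continuous as a map from $\{(r,z):0<r\le s,\ |z|\le r\}$ to $\overline{\C}$. Only the points $(|p_j|,p_j)$ need attention. For $v_j=(1,0)$, formula (\ref{eq:local}) gives
$$
\im\big(E_{j,r}^{-1}\tau\big)(z)=-\frac{m_j}{\pi}\log|z-\zeta|+O(1),
$$
where $\zeta=q_j$ if $r>|p_j|$ and $\zeta=p_j$ otherwise. So $E_{j,r}^{-1}\tau\to\infty$ as $(r,z)\to(|p_j|,p_j)$, and the claim follows.

The values of $g_r$ on $|z|=r$ lie in $\HH$, except at points $p_j$, where they lie in $\overline{\HH}$ by continuity. By the homotopy invariance of the degree, the number of solutions of $g_r=w$ in $U_r$ is independent of $r$ for each $w\notin\overline{\HH}$. For small $r$ we have $g_r=\tau$, and this number is zero. Thus $g_s(U_s)\subset\overline{\HH}$, and the open mapping theorem gives $g_s(U_s)\subset\HH$. $\square$

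\begin{lemma}\label{lm:two}
If $\Delta(r)\ne0$ for $0<r<s$ and there are two different lifts in $U_s$, then $\Delta(s)\ne0$.
\end{lemma}
\textbf{Proof.} Let the lifts differ at $z_0\in S_s$. By Lemma~\ref{lm:cont}, for $|z_0|<r<s$ the disk $Y_r(z_0)\HH$ lies in $\HH$ and contains both their values at $z_0$. Its spherical radius is therefore bounded away from $0$ and $\pi$. So it equals $M_r\HH$, with $M_r$ in a compact subset of $SL_2(\C)$. The matrix $Y_r(z_0)^{-1}M_r$ preserves $\HH$. Hence
$$
X_r=Y_r\,Y_r(z_0)^{-1}M_r
$$
is a fundamental matrix with $X_r(z_0)=M_r$ and $X_r(z)\HH\subset\HH$ for $z\in S_r$.

Let $r\uparrow s$ along a sequence for which $M_r$ converges, and fix three distinct points $w_k\in\HH$. By Montel's theorem we may assume that the three functions $X_r(z)w_k$ converge uniformly near $z_0$. Their limits have distinct values at $z_0$. A linear fractional map is determined by three values, so $X_r$ converges near $z_0$, and so does $A_r=X_r^{-1}X_r'$.

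Near $J_j(r)$ write $X_r=E_{j,r}Z$, with $Z$ holomorphic. Then
$$
A_r=L_{j,r}'\,Z^{-1}N_jZ+Z^{-1}Z' .
$$
Also $A_r(z)=O(z^{-2})$ at infinity. Thus $A_r(z)\prod_{|p_j|<r}(z-p_j)(z-q_j)$ is a matrix polynomial of bounded degree. It converges near $z_0$, and hence everywhere. The equation $X_r'=X_rA_r$ now shows that $X_r$ converges locally uniformly in $\C\setminus J(s)$. By the maximum principle, $X_r$ converges near $\infty$ and $E_{j,r}^{-1}X_r$ converges near $J_j(s)$. The limit is a fundamental matrix for the radius $s$, so $\Delta(s)\ne0$ by Lemma~\ref{lm:fund}. $\square$

\medskip
\textbf{Proof of Theorem~\ref{th:main}:} By Lemmas~\ref{lm:lift} and~\ref{lm:ring} it suffices to prove that \emph{a marking has a lift in $U_R$ if and only if it satisfies} (\ref{eq:main}).

Assume (\ref{eq:main}). By Lemma~\ref{lm:cont}, $\tau_r=Y_r(z)i$ is a lift in $U_r$ for every $r<R$. By Montel's theorem these functions and their continuations across the cuts converge locally uniformly along a sequence $r\uparrow R$. The limit satisfies (\ref{eq:jump}) and takes values in $\overline{\HH}$. The $T_j$ have no common fixed point, so the limit is a lift by $(*)$.

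Conversely, let $\tau$ be a lift in $U_R$ and suppose that (\ref{eq:main}) fails. By Lemma~\ref{lm:fund}, $\Delta$ has a least zero $s<R$. We shall construct a second lift in $U_s$. Fix $s'\in(s,R)$. Glue the trivial bundles of rank two over $S_{s'}$ and over disjoint neighborhoods of the cuts in $U_{s'}$ by the matrices
$$
F_j=I+\frac{\log(z-p_j)}{2\pi i}N_j .
$$
Every holomorphic vector bundle over a disk is trivial \cite[Theorem~30.4]{Forster}. So there is a holomorphic invertible matrix $\Phi$ on $S_{s'}$ with $\Phi=F_jZ_j$ near $\ell_j$, where $Z_j$ is holomorphic and invertible across the cut and at $p_j$. Take a constant $M\in SL_2(\C)$, close to $I$, that does not fix $\Phi(0)^{-1}\tau(0)$, and put
$$
\tilde\tau=\Phi M\Phi^{-1}\tau .
$$
This function satisfies (\ref{eq:jump}), and $\tilde\tau(0)\ne\tau(0)$. In the notation of (\ref{eq:local}),
$$
\tilde\tau=\frac{m_j}{\pi i}\log(z-p_j)+Z_jMZ_j^{-1}h .
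$$
The last term is bounded near $p_j$, uniformly for $M$ near $I$. Hence $\tilde\tau$ takes values in $\HH$ in fixed punctured neighborhoods of the $p_j$ with $|p_j|\le s$. On the rest of $\overline{U}_s$ the same holds by compactness, once $M$ is close enough to $I$. So $\tilde\tau$ is a second lift in $U_s$. Lemma~\ref{lm:two} gives $\Delta(s)\ne0$, a contradiction. $\square$

\medskip
\textbf{Remark 1}. Suppose that two of the divisors are nonzero, as is the case for every finite nontrivial triple in a disk. After permuting the values, let $p_1$ be a zero and $p_2$ a $1$-point. Neither the action of $\Gamma$ nor a change of sign of a vector affects (\ref{eq:ring}) or (\ref{eq:main}). So we may take $v_1=(1,0)$ and $|a_2|\le|b_2|$, where $b_2$ is odd. With $B_{jj}=0$, inequality (\ref{eq:ring}) then gives
$$
|b_j|\le B_{1j},\qquad |a_j|\le B_{1j}+B_{2j}.
$$
Any lower bound for the moduli may be used here. For $R=1$ the Euclidean metric gives $\md G_{jk}\ge d^2/\pi$, where $d$ is the distance between the boundary components. For finite divisors we thus have an explicit finite list of markings. For infinite divisors, $\Delta_v$ on $(0,s]$ involves only finitely many vectors. By a diagonal argument the criterion is then equivalent to a sequence of finite tests, with $s\uparrow R$.

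\textbf{Remark 2}. The criterion is transcendental. This is to be expected, since Blondel and Gevers \cite{BG} proved that the stabilizability of three systems cannot be expressed by finitely many rational operations and sign tests. We make no claim about the cost of the test, or about deciding borderline cases by a terminating algorithm.

\section{Corollaries}

From here on $R=1$ and the divisors are finite. We write $U=U_1$ and $Y=Y_1$. By Lemma~\ref{lm:lift}, the first corollary lists all functions with the given zeros, $1$-points and poles.

\begin{corollary}\label{cr:all}
Let $v$ be a marking satisfying \emph{(\ref{eq:main})}.

\emph{(a)} If $\Delta_v(1)\ne0$, its lifts in $U$ are exactly the functions $Y(z)g(z)$, where $g$ is a holomorphic map $U\to\HH$ or a constant in $\R\cup\{\infty\}$.

\emph{(b)} If $\Delta_v(1)=0$, it has exactly one lift in $U$. This lift is $y^0_1/y^0_2$, where $y^0$ is given by \emph{(\ref{eq:y})} with $r=1$, $c=0$ and any nonzero solution $\varphi$ of \emph{(\ref{eq:int})}.
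\end{corollary}
\textbf{Proof.} (a) Each function $Yg$ is a lift, by Lemma~\ref{lm:cont}(a) and $(*)$. If $\tau$ is a lift, then $Y^{-1}\tau$ is meromorphic in $U$. On $S_1$ it is the limit of $Y_r^{-1}\tau$ as $r\uparrow1$, so its values lie in $\overline{\HH}$ by Lemma~\ref{lm:cont}(b).

(b) The lift $\tau$ is unique by Lemma~\ref{lm:two}. Multiply the $r$-solution $Y_r\binom{i}{1}$ by a constant so that its data satisfy $|c|+\max|\varphi|=1$. By (\ref{eq:int}) the functions $\varphi$ are equicontinuous. So along a sequence $r\uparrow1$ these solutions converge to a $1$-solution $y\not\equiv0$. The proof of Theorem~\ref{th:main} shows that $y_1/y_2$ is a lift, so it equals $\tau$. Now apply (\ref{eq:parallel}). $\square$

\smallskip
Control theory requires real coefficients. Suppose that the divisors were invariant under $z\mapsto\bar z$ before the origin was moved, and let $\kappa$ denote this reflection in the new coordinate. Choose $x\in S_1$ with $\kappa x=x$. Continuation along a loop $\alpha$ at $x$ that avoids the $p_j$ takes a lift $\tau$ to $T(\alpha)\tau$. Here $T(\alpha)$ is the product of the $T_j^{\pm1}$ read off from the cuts that $\alpha$ crosses. Call the marking \emph{symmetric} if there is an involution $\sigma(w)=M(-\bar w)$, $M\in\Gamma$, such that
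\begin{equation}\label{eq:sym}
T(\kappa\alpha)=\sigma T(\alpha)\sigma\quad\text{for all }\alpha .
\end{equation}
It is enough to check this on a finite set of generating loops.

\begin{corollary}\label{cr:rat}
A nontrivial triple in $U$ is the triple of divisors in $\overline U$ of a rational function if and only if some marking satisfies \emph{(\ref{eq:ring})} and
\begin{equation}\label{eq:strict}
\Delta_v(r)>0\qquad(0<r\le1).
\end{equation}
For divisors invariant under conjugation, a real rational function exists if and only if some symmetric marking satisfies these conditions. If $D_\infty=0$, the function can be taken to be a polynomial.
\end{corollary}
\textbf{Proof.} Such a rational function $f$ realizes the triple in a larger disk, so its marking satisfies (\ref{eq:ring}) and (\ref{eq:strict}). If $f$ is real, then $\lambda(\tau(\kappa z))=\lambda(-\overline{\tau(z)})$. Hence $\tau\circ\kappa=\sigma\circ\tau$ near $x$, with $\sigma(w)=M(-\bar w)$ and $M\in\Gamma$. Since $\tau$ is nonconstant, $\sigma$ is an involution, and continuation along $\alpha$ gives (\ref{eq:sym}).

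Conversely, assume (\ref{eq:strict}) and let $w\in\HH$. The lift $Yw$ takes values in $\HH$ on the unit circle too. So $f=\lambda(Yw)$ realizes the triple in a neighborhood of $\overline U$.

If the marking is symmetric, we choose $w$ as follows. By (\ref{eq:sym}), $\sigma\circ\tau\circ\kappa$ is the germ at $x$ of a lift whenever $\tau$ is. By Corollary~\ref{cr:all}(a), the anticonformal map
$$
Q(z)=Y(z)^{-1}\sigma Y(\kappa z)
$$
sends $\overline{\HH}$ into itself for $z$ near $x$. So does its inverse $Q(\kappa z)$, and hence $Q(z)$ preserves $\HH$. For real $\xi$ the meromorphic function $Q(z)\xi$ takes values in $\R\cup\{\infty\}$, so it is constant. Thus $Q$ is a constant anticonformal involution of $\HH$, and it has a fixed point $w\in\HH$. For this $w$ we have $\sigma Y(\kappa z)w=Y(z)w$, so $f$ is real.

Finally, return to the original coordinate. Let $P_0,P_1,P_\infty$ be the monic polynomials with divisors $D_0,D_1,D_\infty$. Choose a polynomial $P$ divisible by $P_0$ and congruent to $P_\infty$ modulo $P_1$, real in the symmetric case. Then
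$$
F:=P_\infty f=P+P_0P_1h,
$$
with $h$ holomorphic near $\overline U$. The functions $F/P_0$ and $(F-P_\infty)/P_1$ have no zeros in $\overline U$. This persists when $h$ is replaced by a Taylor polynomial of high degree, and $F/P_\infty$ is then the required function. $\square$

\smallskip
A controller stabilizes a system with one input and one output when its transfer function avoids the reciprocal of the transfer function of the system (see \cite{Blondel,Eremenko}). Here two rational functions \emph{avoid} each other if their values in $\overline{\C}$ differ at every point of $\overline U$.

\begin{corollary}\label{cr:stab}
Let $\phi_k=n_k/d_k$, $k=1,2,3$, be real rational functions in lowest terms. Assume that no two of them agree at a point of the unit circle, and that all three agree at no point of $U$. Let $D_0,D_1,D_\infty$ be the divisors in $U$ of
$$
w_1=n_2d_3-n_3d_2,\qquad w_2=n_3d_1-n_1d_3,\qquad w_3=n_1d_2-n_2d_1 .
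$$
A real rational function avoiding $\phi_1,\phi_2,\phi_3$ exists if and only if this triple is trivial or has a symmetric marking satisfying \emph{(\ref{eq:ring})} and \emph{(\ref{eq:strict})}.
\end{corollary}
\textbf{Proof.} We use the known reduction (cf.\ \cite[Theorem~1]{Eremenko}). A fraction $a/b$ in lowest terms avoids $\phi_k$ exactly when $u_k=ad_k-bn_k$ has no zeros in $\overline U$. Since $\sum w_ku_k=0$, the function $f=-w_1u_1/(w_3u_3)$ then has the divisors $D_0,D_1,D_\infty$ in $\overline U$.

Conversely, given a real rational $f$ with these divisors, put
$$
u_1=-fw_3/w_1,\qquad u_2=(f-1)w_3/w_2,\qquad u_3=1 .
$$
These functions have no zeros or poles in $\overline U$, and $\sum w_ku_k=0$. The matrix with rows $(d_k,-n_k)$ has rank two throughout $\overline U$. So $u_k=ad_k-bn_k$ for real rational $a,b$ without poles in $\overline U$, and $a/b$ avoids each $\phi_k$. Corollary~\ref{cr:rat} completes the proof. $\square$

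\smallskip
When the zeros and the $1$-points are real and separated, only one marking and one radius have to be examined.

\begin{corollary}\label{cr:hilbert}
Let $s_1,\ldots,s_m,t_1,\ldots,t_n\in(0,1)$, where $m,n\ge1$ and repetitions are allowed. Put
$$
\nu_0(s)=\#\{j:s_j<s<1/s_j\},\qquad \nu_1(t)=\#\{k:t_k<t<1/t_k\}.
$$
There is a real polynomial whose zeros in $\overline U$ are exactly the $-s_j$ and whose $1$-points in $\overline U$ are exactly the $t_k$ if and only if the operator on $L^2(0,\infty)$ with kernel
$$
\frac{\sqrt{\nu_0(s)\nu_1(t)}}{s+t}
$$
has norm less than $\pi$.
\end{corollary}
\textbf{Proof.} Take $i\varepsilon$, with small $\varepsilon>0$, as the new origin. In the old coordinate the cuts then run into the lower half-disk. The lift of a real function maps the interval between two consecutive points into one component of $\lambda^{-1}(\R)$. By (\ref{eq:local}), the cusps attached to these two points are ends of that component. Its two ends have different types and determinant $\pm1$. Hence, up to $\Gamma$ and signs, every zero carries the vector $(1,0)$ and every $1$-point carries $(0,1)$.

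This marking is symmetric, with $\sigma(w)=-\bar w$ and with $x$ the old origin. Indeed, let $\alpha_j$ reach $p_j$ through the upper half-disk, encircle it and return. Its mirror image, drawn just below the real axis, crosses only cuts carrying the vector $v_j$. The corresponding matrices commute, so $T(\kappa\alpha_j)=T_j^{-1}=\sigma T_j\sigma$.

The kernel $K$ vanishes between segments that carry the same vector. Therefore $\Delta_v(r)$ is continuous in $(\varepsilon,r)$ down to $\varepsilon=0$. There, substituting $z=-s$ on the negative segments, we find that it equals $\det(I-C_rC_r^*)$. Here $\pi C_r$ is the operator in the statement, formed with the intervals $(s_j,r^2/s_j)$ and $(t_k,r^2/t_k)$. Its kernel is positive on its support and grows with $r$. By Jentzsch's theorem the largest eigenvalue of $C_rC_r^*$, once nonzero, is simple and strictly increasing.

If $\|C_1\|<1$, then (\ref{eq:strict}) holds for $\varepsilon=0$, and hence for small $\varepsilon$. Corollary~\ref{cr:rat} gives the polynomial. Now suppose that the polynomial exists and $\|C_1\|\ge1$. It has no further zeros or $1$-points in a slightly larger closed disk, so after a dilation we may assume that $\|C_1\|>1$. Then $\det(I-C_rC_r^*)<0$ for some $r<1$. Thus $\Delta_v(r)<0$ for small $\varepsilon$, contrary to Corollary~\ref{cr:rat}. $\square$

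\smallskip
For $s_j=t_k=\mu$ the threshold is the value of $\mu$ at which the kernel $1/(s+t)$ has norm $\pi/\sqrt{mn}$ on $L^2(\mu,1/\mu)$. This can be compared with the two-point constants computed by a different method in \cite{BE}. A rough numerical evaluation, not used in any proof, gives the norms $0.707\pi$ and $0.408\pi$ at their values $\mu_{2,1}=0.0252896$ and $\mu_{3,2}=0.227417$, as predicted. The value $0.290697$, listed for $(m,n)=(4,3)$ in the arXiv version of \cite{BE}, gives $0.354\pi$ and so appears to belong to $mn=8$.

\end{document}
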